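\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\fo}{\textsc{fo}\xspace}
\newcommand{\mso}{\textsc{mso}\xspace}
\newcommand{\foP}{\textsc{fo}$[\mathcal P]$\xspace}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\rk}{\mathrm{rk}}
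\newcommand{\atp}{\mathrm{atp}}
\newcommand{\conn}{\mathsf{conn}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\pre}{\lhd}
\newcommand{\npre}{\ntriangleleft}

\title{Low rank MSO on relational structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Low rank \mso permits set quantification only over sets that induce cuts of bounded rank. Boja\'nczyk, Pilipczuk, Przybyszewski, Soko\l{}owski, and Stamoulis showed that on undirected graphs it is equivalent to first-order logic with directed reachability in flips. We extend and sharpen this result as follows.
\begin{itemize}[nosep]
\item Over every finite relational signature, low rank \mso is equivalent to first-order logic with \emph{undirected} connectivity in first-order definable analogues of flips.
\item Over binary structures, including all graphs and digraphs, it suffices to use ordinary flips whose classes are defined by formulas of quantifier rank one. Quantifier rank zero is known not to suffice.
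\item Over digraphs, low rank \mso and flip-reachability logic are incomparable.
\end{itemize}
It follows that every property of finite relational structures definable in low rank \mso can be decided in deterministic logarithmic space. This answers two questions of Boja\'nczyk et al., who asked for polynomial time on digraphs and for logarithmic space on undirected graphs.
\end{abstract}

\section{Introduction}

First-order logic \fo can be evaluated efficiently on all finite structures, but it cannot express connectivity. Monadic second-order logic \mso can, but it also expresses $\mathsf{NP}$-hard properties. For sparse graphs, a useful middle ground is \emph{separator logic}~\cite{Boj21,SSV23}, which adds to \fo tests for connectivity after deleting a bounded number of vertices. Boja\'nczyk, Pilipczuk, Przybyszewski, Soko\l{}owski, and Stamoulis~\cite{BPPSS} proposed a counterpart for dense graphs. In their \emph{low rank \mso}, each set quantifier comes with a constant $r$ and ranges over sets whose cutrank~\cite{OS06} is at most $r$.

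They compare this logic with two extensions of \fo based on \emph{flips}. To flip a graph, one partitions the vertices by their atomic types over a few parameters, and complements the edge relation between selected pairs of classes. \emph{Flip-connectivity logic} can test connectivity in symmetric flips. It captures low rank \mso on classes of bounded VC dimension, but not on all graphs. \emph{Flip-reachability logic} can test directed reachability in flips that need not be symmetric. The main theorem of~\cite{BPPSS} says that it captures low rank \mso on all undirected graphs. Hence the definable properties of undirected graphs are in $\mathsf{NL}$, and in particular in polynomial time.

The definition of low rank \mso makes sense for all relational structures~\cite[Section~7]{BPPSS}, but these results do not reach beyond undirected graphs. Boja\'nczyk et al.\ ask whether definable properties of digraphs are in polynomial time, and whether definable properties of undirected graphs are in deterministic logarithmic space. They also leave open whether their main theorem holds for digraphs. Later, Oum and Soko\l{}owski~\cite{OS26} extended the combinatorial part of the proof: for every integer-valued symmetric submodular function, the cuts of a fixed value have a representation of polynomial size. Their construction also goes through directed reachability, and it does not address logic or space complexity.

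\paragraph*{Our results.}
We characterize low rank \mso in every arity, using only undirected connectivity. Call a structure $\B$ a \emph{presentation} of a structure $\A$ if they have the same universe and the relations of $\A$ are quantifier-free definable in $\B$. For example, a flip of a graph, with the flipped classes marked by colors, is a presentation of that graph. The notion is a one-sided version of the relational flips of Przybyszewski and Toru\'nczyk~\cite{PT25}, who require quantifier-free definability with parameters in both directions.

We consider two extensions of \fo. \emph{Component logic} can test whether two elements are connected in the Gaifman graph of a presentation defined by \fo formulas with parameters. \emph{Cut logic} can test whether two given tuples are separated by some set of rank at most $r$.

\begin{theorem}\label{thm:main}
Let $\sigma$ be a finite relational signature. Over finite $\sigma$-structures, low rank \mso, component logic, and cut logic have the same expressive power. The translations between them are computable.
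\end{theorem}

The equivalence with cut logic says that set quantifiers never need to be nested. The equivalence with component logic determines the complexity. Each of its predicates is a connectivity query in an \fo-definable undirected graph, combined with an \fo test. So it can be evaluated in logarithmic space by Reingold's theorem~\cite{Rei08}, and so can every fixed formula built from such predicates.

\begin{corollary}\label{cor:logspace}
Every property of finite relational structures definable in low rank \mso can be decided in deterministic logarithmic space.
\end{corollary}

This answers both questions above. The bound is optimal, as low rank \mso expresses undirected $s$--$t$ connectivity, which is hard for logarithmic space under $\mathsf{NC}^1$ reductions~\cite{CM87}.

For relations of arity at most two, we can say exactly what is missing from flip-connectivity logic. In a \emph{depth-$q$ flip}, the classes are the \fo types of quantifier rank $q$ over the parameters. The flips of~\cite{BPPSS} have depth $0$.

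\begin{theorem}\label{thm:binary}
Over structures with relations of arity at most two, low rank \mso has the same expressive power as depth-$1$ flip-connectivity logic. Over undirected vertex-colored graphs, symmetric flips suffice.
\end{theorem}

Thus one quantifier in the definition of the classes replaces both the assumption of bounded VC dimension and the use of directed reachability. By~\cite[Section~5.1]{BPPSS}, depth $1$ cannot be lowered to $0$. Finally, the original form of the characterization fails for digraphs, in both directions.

\begin{theorem}\label{thm:digraphs}
Over digraphs, reachability is definable in flip-reachability logic but not in low rank \mso, while weak connectivity is definable in low rank \mso but not in flip-reachability logic.
\end{theorem}

Let us indicate why directed reachability is not needed. As in~\cite{BPPSS,OS26}, we describe sets of low rank as the sets closed under the arcs of an auxiliary digraph. In higher arity, its construction rests on an associativity law for cuts. The arcs that go in only one direction lie in boundedly many pairs of sets $(A,B)$ such that all of $A$ is joined to all of $B$, in one direction or the other. For such a pair, a closed set is \fo-definable with one parameter on $A$ or on $B$. This is a variant of the argument with kings by which Nickelsen and Tantau~\cite{NT02} define reachability in tournaments in \fo. It lets us handle all one-way arcs in \fo, and the remaining arcs form an undirected graph.

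\paragraph*{Organization.}
Section~\ref{sec:defs} defines the logics. Section~\ref{sec:framework} reduces the elimination of set quantifiers to a statement about a single set of low rank. Theorems~\ref{thm:binary}, \ref{thm:main}, and~\ref{thm:digraphs} are proved in Sections~\ref{sec:binary}, \ref{sec:general}, and~\ref{sec:digraphs}, respectively. Section~\ref{sec:conclusions} lists what remains open.

\section{Definitions and basic properties}\label{sec:defs}

Signatures are finite and relational, with symbols of positive arity. Structures are finite and nonempty. We fix a signature $\sigma$ and a bound $k\ge 2$ on its arities. Unless stated otherwise, $\A$ is a $\sigma$-structure with universe $V$. A \emph{component} of a structure is a connected component of its Gaifman graph, viewed as a set or as an induced substructure. Formulas of all logics may have free set variables, which are used in membership tests.

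The \emph{atomic type} $\atp(\bar u)$ of a tuple records its length and the atomic formulas it satisfies, including equalities. For $U\subseteq V$, we write $\bar u\equiv_U\bar v$ if $\bar u$ and $\bar v$ have the same length and satisfy the same atomic formulas with parameters from $U$. A tuple is \emph{short} if its length is less than $k$; the empty tuple is short. A tuple is \emph{in $U$} if all its entries belong to $U$.

The \emph{$q$-type} of a tuple or a structure, in \fo or in \mso, is the set of formulas of quantifier rank at most $q$ that it satisfies. For a fixed signature, tuple length, and $q$, there are finitely many $q$-types, and one can compute a finite list of formulas that includes a definition of each. We use two standard composition properties of disjoint unions~\cite{FV59,Lib04}.

\begin{proposition}\label{prop:composition}
\begin{enumerate}[(i),nosep]
\item Let $\bar u_1,\dots,\bar u_j$ be tuples in distinct components $C_1,\dots,C_j$ of a structure $\B$, and let $\bar v_1,\dots,\bar v_j$ be tuples in distinct components $C'_1,\dots,C'_j$ of $\B$. If $(C_i,\bar u_i)$ and $(C'_i,\bar v_i)$ have the same \mso $q$-type for each $i$, then $\bar u_1\cdots\bar u_j$ and $\bar v_1\cdots\bar v_j$ have the same \mso $q$-type in $\B$.
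\item Suppose that for each \fo $q$-type, two structures have equally many components of this type, or both have at least $q$. Then they have the same \fo $q$-type.
\end{enumerate}
\end{proposition}

In both cases Duplicator wins the Ehrenfeucht--Fra\"iss\'e game by playing separately in matched components. For (i), the map $C_i\mapsto C'_i$ is first extended to a type-preserving permutation of all components.

\paragraph*{Low rank \mso.}
We follow~\cite[Section~7]{BPPSS}. For disjoint $U,U'\subseteq V$, let $M[U,U']$ be the matrix whose rows are indexed by short tuples $\bar u$ in $U$, whose columns are indexed by short tuples $\bar v$ in $U'$, and whose entries are $\atp(\bar u\bar v)$. Two tuples index equal rows exactly when they are $\equiv_{U'}$-equivalent. The \emph{diversity} of a matrix is the number of distinct rows plus the number of distinct columns. The \emph{rank} $\rk(X)$ of $X\subseteq V$ is the diversity of $M[X,V\setminus X]$. \emph{Low rank \mso} extends \fo by quantifiers $\exists X\colon r$, for $r\in\mathbb N$, that range over sets of rank at most $r$.

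For fixed $r$, the condition $\rk(X)\le r$ is expressible in \fo. On vertex-colored undirected graphs, rank and cutrank are bounded by functions of each other, and bounds on cutrank are also expressible in \fo. So there we obtain the logic of~\cite{BPPSS}; see~\cite[Section~2]{BPPSS}. For the same reason, the choice of $k$ and the inclusion of the empty tuple do not affect the expressive power.

\paragraph*{Component logic and cut logic.}
A structure $\B$ with universe $V$, over any signature, is a \emph{presentation} of $\A$ if any two $k$-tuples with the same atomic type in $\B$ have the same atomic type in $\A$. Equivalently, every relation of $\A$ is defined in $\B$ by a quantifier-free formula without parameters. An \emph{interpretation} $I$ consists of a signature $\tau$ and, for each $R\in\tau$, an \fo formula $\varphi_R(\bar x,\bar p)$ over $\sigma$. Given values $\bar a$ for $\bar p$, it defines a $\tau$-structure $I(\A,\bar a)$ with universe $V$. The statement that $I(\A,\bar a)$ is a presentation of $\A$ is an \fo property of $\bar a$.

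\begin{definition}
\emph{Component logic} extends \fo by a predicate $\conn_I(s,t,\bar a)$ for each interpretation $I$. It holds if $I(\A,\bar a)$ is a presentation of $\A$ in which $s$ and $t$ belong to the same component.

\emph{Cut logic} extends \fo by predicates $\cut_r(\bar a;\bar b)$, for all $r$ and all lengths of $\bar a$ and $\bar b$. Such a predicate holds if some set of rank at most $r$ contains all entries of $\bar a$ and no entry of $\bar b$.
\end{definition}

\paragraph*{Flips.}
Suppose that all arities in $\sigma$ are at most two. Given parameters $\bar a$, partition $V$ by the \fo $q$-type of $v\bar a$. A \emph{pattern} $\Pi$ assigns to each binary symbol $E$ a set $\Pi_E$ of ordered pairs of types. The resulting \emph{depth-$q$ flip} is obtained by negating $E(u,v)$ for all distinct $u,v$ whose pair of types is in $\Pi_E$. It is \emph{symmetric} if every $\Pi_E$ is symmetric.

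\emph{Depth-$q$ flip-connectivity logic} has, for each pattern, a predicate of $(s,t,\bar a)$ stating that $s$ and $t$ are in the same component of the flip. On undirected graphs, with $q=0$ and symmetric patterns, this is the flip-connectivity logic of~\cite{BPPSS}. On digraphs, \emph{flip-reachability logic} has predicates for directed reachability in depth-$0$ flips.

\begin{lemma}\label{lem:easy}
Component logic, cut logic, and depth-$q$ flip-connectivity logic can be translated into low rank \mso.
\end{lemma}
\begin{proof}
For cut logic this is immediate. Let $X$ be a union of components of a presentation $\B$ of $\A$ over a signature $\tau$. For $\bar u$ in $X$ and $\bar v$ in $V\setminus X$, the atomic types of $\bar u$ and $\bar v$ in $\B$ determine that of $\bar u\bar v$ in $\B$, and hence in $\A$. So $\rk(X)\le r$, where $r$ is twice the number of atomic types of short tuples over $\tau$. Therefore $s$ and $t$ are in different components of $\B$ if and only if some set of rank at most $r$ contains $s$, avoids $t$, and splits no tuple of a relation of $\B$. This expresses $\conn_I$. Finally, a depth-$q$ flip with its classes marked by unary predicates is a presentation given by an interpretation.
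\end{proof}

\section{A framework for eliminating set quantifiers}\label{sec:framework}

Let $\mathcal P$ be a family of predicates on tuples of elements, each defined by an \mso formula over $\sigma$. Write \foP for the extension of \fo by these predicates. Each of our three positive results will be obtained by verifying the following condition.

\begin{definition}\label{def:splitting}
The logic \foP has the \emph{splitting property} on a class $\mathcal C$ if for every $r$ there is a finite list of pairs $(\tau,\varepsilon)$, where $\tau$ is a signature and $\varepsilon(x,y,\bar p)$ is an \foP formula, such that the following holds. For every $\A\in\mathcal C$ and every set $X$ of rank at most $r$ in $\A$, there are a listed pair $(\tau,\varepsilon)$, a presentation $\B$ of $\A$ over $\tau$, and a tuple $\bar a$ such that
\begin{itemize}[nosep]
\item $X$ is a union of components of $\B$, and
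\item $\A\models\varepsilon(u,v,\bar a)$ if and only if $u$ and $v$ are in the same component of $\B$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:elimination}
If \foP has the splitting property on $\mathcal C$, then every formula of low rank \mso is equivalent on $\mathcal C$ to a formula of \foP. The translation is computable if the lists in Definition~\ref{def:splitting} and the \mso definitions of the predicates are.
\end{theorem}

As in~\cite[Sections~3 and~4]{BPPSS}, we replace a quantified set by a definable one, using the fact that \fo counts components only up to a threshold. The new difficulty is that the predicates of $\mathcal P$ may relate elements of different components. Composition for \mso shows that they do so in boundedly many ways, as in~\cite{BO24}, but \mso types are not definable in our logics. We therefore replace them by atomic types over a bounded sample.

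\begin{proof}
By induction on formulas, it suffices to treat $\exists X\colon r\ \varphi(X,\bar Y,\bar z)$ with $\varphi$ in \foP. We may assume that $\varphi$ implies $\rk(X)\le r$. We will give a finite list of \foP formulas $\psi(x,\bar w,\bar Y,\bar z)$ such that, whenever some set satisfies $\varphi$, so does a set defined by a listed formula for some values of $\bar w$. The required formula is then the disjunction, over the list, of the formulas $\exists\bar w\,\varphi_\psi$. Here $\varphi_\psi$ is $\varphi$ with membership in $X$ replaced by $\psi$. Below, \emph{bounded} means bounded in terms of $\varphi$ and $r$ only.

Fix $\A\in\mathcal C$, values of $\bar Y$ and $\bar z$, and a set $X$ satisfying $\varphi$. Take $\B$, $\varepsilon$, and $\bar a$ from Definition~\ref{def:splitting}. In this proof, components are those of $\B$, and $\approx$ is the relation of being in the same component. Let $\A'$ be the expansion of $\A$ by $\approx$ and by the predicates of $\mathcal P$ that occur in $\varphi$. Let $m\ge2$ be the maximum arity in $\A'$, and write $\atp'$ for atomic types in $\A'$.

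A tuple is \emph{local} if it is nonempty, has length at most $m$, and lies in one component. A sequence $\bar u_1,\dots,\bar u_j$ of local tuples is \emph{scattered} if they lie in distinct components and have total length at most $m$. A coloring $c$ of the local tuples is \emph{sufficient} if the color determines the length, and any two scattered sequences with $c(\bar u_i)=c(\bar v_i)$ for all $i$ satisfy
\[\atp'(\bar u_1\cdots\bar u_j)=\atp'(\bar v_1\cdots\bar v_j).\]

\begin{claim}
There is a sufficient coloring $c$ with a bounded number of colors.
\end{claim}
\begin{claimproof}
As $\B$ is a presentation of $\A$, all relations of $\A'$ are definable in $\B$ by \mso formulas of some bounded quantifier rank $h$. Color a local tuple by its \mso $h$-type in its component, and apply Proposition~\ref{prop:composition}(i).
\end{claimproof}

\begin{claim}\label{cl:sample}
There is a tuple $\bar t$ of bounded length such that the coloring $c'(\bar u)=\atp'(\bar u\bar t)$ is sufficient.
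\end{claim}
\begin{claimproof}
Call a color of $c$ \emph{rare} if it occurs in at most $4m$ components. For a rare color, sample one tuple of this color from each component where it occurs. For any other color, sample one tuple of this color from each of $4m$ distinct components. Let $\bar t$ be the concatenation of all samples.

Consider scattered sequences $\bar u_1,\dots,\bar u_j$ and $\bar v_1,\dots,\bar v_j$ with $c'(\bar u_i)=c'(\bar v_i)$ for all $i$. We choose, one by one, samples $\bar p_i$ and $\bar q_i$ with $c(\bar p_i)=c(\bar u_i)$ and $c(\bar q_i)=c(\bar v_i)$. If $c(\bar u_i)$ is rare, take $\bar p_i$ from the component of $\bar u_i$. This component meets $\bar t$, and $\approx$ is a relation of $\A'$, so it contains $\bar v_i$ as well. If $c(\bar u_i)$ is not rare, take $\bar p_i$ from a component that contains no tuple of the two sequences and no previously chosen sample. This is possible because fewer than $4m$ components are excluded. Choose $\bar q_i$ in the same way. By construction, the components of $\bar p_i$ and $\bar q_i$ contain none of $\bar u_{i'},\bar v_{i'},\bar p_{i'},\bar q_{i'}$ for $i'\ne i$.

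Fix $i$, and consider the sequence
\[\bar q_1,\dots,\bar q_{i-1},\ \bar e,\ \bar p_{i+1},\dots,\bar p_j\]
for $\bar e=\bar p_i,\bar u_i,\bar v_i,\bar q_i$ in turn. All four sequences are scattered. The first and the last change of $\bar e$ preserve $\atp'$ because $c$ is sufficient. The middle one preserves it because $c'(\bar u_i)=c'(\bar v_i)$ and all other entries come from $\bar t$. Doing this for $i=1,\dots,j$, and using the sufficiency of $c$ twice more, we get
\[\atp'(\bar u_1\cdots\bar u_j)=\atp'(\bar p_1\cdots\bar p_j)=\atp'(\bar q_1\cdots\bar q_j)=\atp'(\bar v_1\cdots\bar v_j).\qedhere\]
\end{claimproof}

Let $\B^*$ be the structure on $V$ with one relation for each color of $c'$, consisting of the local tuples of that color, and with unary predicates marking the values of $\bar Y$ and $\bar z$. Its signature has bounded size. Its relations are definable in $\A$ by \foP formulas from a finite list, with parameters $\bar a,\bar t,\bar Y,\bar z$. Since $m\ge 2$, it has the same components as $\B$.

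For a tuple of length at most $m$, the atomic type in $\B^*$ determines how its entries are distributed among components, and the $c'$-colors of the resulting subtuples. By Claim~\ref{cl:sample}, it determines the atomic type in $\A'$. Hence all relations of $\A'$ are quantifier-free definable in $\B^*$. So there is an \fo sentence $\varphi^*$, of bounded quantifier rank $q$, such that a set $X'\subseteq V$ satisfies $\varphi$ if and only if $(\B^*,X')\models\varphi^*$.

Group the components of $\B^*$ by their \fo $q$-types. For each type with at least $q$ components inside $X$ and at least $q$ outside $X$, remove from $X$ all but $q$ components of this type. Let $X'$ be the resulting set. By Proposition~\ref{prop:composition}(ii), $(\B^*,X')\models\varphi^*$, so $X'$ satisfies $\varphi$. For each type, $X'$ contains at most $q$ components of this type or omits at most $q$ of them.

We can express that the component of $x$ has a given type: relativize the sentence defining the type to $\{y:\varepsilon(x,y,\bar a)\}$, and substitute the definitions of the relations of $\B^*$. Thus $X'$ is definable in \foP with at most $q$ further parameters per type, which point to the contained or omitted components. The defining formula comes from a finite list that depends only on $\varphi$ and $r$. Under the computability assumption all bounds above are computable, and so is this list.
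\end{proof}

\section{Relation to flip-connectivity logic}\label{sec:binary}

In this section all arities are at most two, and we take $k=2$. Theorem~\ref{thm:binary} will follow from the next lemma.

\begin{lemma}\label{lem:binary}
For every $r$ there is $\ell$ such that every set $X$ of rank at most $r$ in $\A$ is a union of components of a depth-$1$ flip of $\A$ with at most $\ell$ parameters. If $\A$ is an undirected vertex-colored graph, the flip can be chosen symmetric.
\end{lemma}
\begin{proof}
Let $S$ consist of one element for each distinct row and each distinct column of $M[X,V\setminus X]$, other than those of the empty tuple. Then $|S|\le r$. By \emph{classes} we mean the equivalence classes of $\equiv_S$ on $V$. Two elements of $X$ from one class agree on the chosen columns, hence they index equal rows. The same holds for columns. So for a binary symbol $E$ and classes $K,L$, possibly equal, the truth value of $E$ is constant on each of the sets
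\[(K\cap X)\times(L\setminus X)\qquad\text{and}\qquad(K\setminus X)\times(L\cap X).\]
Call $(E,K,L)$ a \emph{conflict} if both sets are nonempty and the two values differ.

\begin{claim}\label{cl:conflict}
For each conflict $(E,K,L)$ there is an element $c$ such that $K\cap X$ or $L\cap X$ is definable by a formula of quantifier rank at most $1$ with parameters from $S\cup\{c\}$.
\end{claim}
\begin{claimproof}
Let $E'$ be the one of $E$ and $\neg E$ that is false on the first set and true on the second. Put $N(u)=\{v\in L:E'(u,v)\}$. Then
\[N(u)\subseteq L\cap X\ \text{ for }u\in K\cap X,\qquad N(u)\supseteq L\cap X\ \text{ for }u\in K\setminus X.\]
Choose $c\in K\cap X$ with $N(c)$ inclusionwise maximal. If $N(c)=L\cap X$, then $L\cap X$ has a quantifier-free definition. Otherwise $N(c)\subsetneq L\cap X$, and maximality gives
\[K\setminus X=\{u\in K:N(u)\supsetneq N(c)\}.\]
Membership in $K$ and $L$ is quantifier-free over $S$, and the strict inclusion is the conjunction of a universal and an existential formula, each with one quantifier.
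\end{claimproof}

Let $\bar a$ list $S$ and the elements given by Claim~\ref{cl:conflict} for all conflicts. Its length is bounded in terms of $\sigma$ and $r$. Partition $V$ by $1$-types over $\bar a$. This refines the partition into classes.

Call a pair \emph{crossing} if exactly one of its entries is in $X$. For parts $K'\subseteq K$ and $L'\subseteq L$, the value of $E$ is the same on all crossing pairs in $K'\times L'$. This is clear if $(E,K,L)$ is not a conflict. If it is one, then $K'$ or $L'$ lies entirely inside or entirely outside $X$, so all these pairs belong to just one of the two displayed sets.

Put $(K',L')$ into $\Pi_E$ if $E$ holds for some crossing pair in $K'\times L'$. In the resulting flip, no relation holds for a crossing pair, so $X$ is a union of components. If $E$ is symmetric, then so is $\Pi_E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
There are finitely many patterns with at most $\ell$ parameters, and a flip with marked classes is a presentation. So Lemma~\ref{lem:binary} gives the splitting property for depth-$1$ flip-connectivity logic, and for its symmetric version on undirected graphs. Apply Theorem~\ref{thm:elimination} and Lemma~\ref{lem:easy}.
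\end{proof}

\section{Relation to component logic and cut logic}\label{sec:general}

We return to arbitrary $k$. The combinatorial content of Theorem~\ref{thm:main} is the following statement. By the proof of Lemma~\ref{lem:easy}, it characterizes the sets of bounded rank, up to a change of the bound.

\begin{theorem}[Structure Theorem]\label{thm:structure}
For every $r$ one can compute a finite list of interpretations with the following property. For every $\sigma$-structure $\A$ and every set $X$ of rank at most $r$ in $\A$, there are a listed interpretation $I$ and a tuple $\bar a$ such that $I(\A,\bar a)$ is a presentation of $\A$ and $X$ is a union of its components.
\end{theorem}

Fix $\A$ and $X$ with $\rk(X)\le r$ for the rest of the section. Choose one index tuple for each distinct row of $M[X,V\setminus X]$, and let $S_+\subseteq X$ be the set of their entries. Define $S_-\subseteq V\setminus X$ in the same way from the columns. Put
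\[S=S_+\cup S_-,\qquad W=V\setminus S,\qquad Z=X\cap W.\]
Then $|S|\le (k-1)r$. Let $\bar s$ list $S_+$ followed by $S_-$. The \emph{$S$-type} of a tuple $\bar x$ is $\atp(\bar x\bar s)$. In this section, \emph{definable} means definable in $\A$ with parameters by an \fo formula from a finite list that can be computed from $\sigma$ and $r$.

\subsection{Cuts with fixed representatives}

For $P,Q\subseteq W$, write $P\pre Q$ if $P$ and $Q$ are disjoint and
\begin{enumerate}[(a),nosep]
\item every short tuple in $S_+\cup P$ is $\equiv_{S_-\cup Q}$-equivalent to a tuple in $S_+$, and
\item every short tuple in $S_-\cup Q$ is $\equiv_{S_+\cup P}$-equivalent to a tuple in $S_-$.
\end{enumerate}
By the choice of $S$, we have $Z\pre W\setminus Z$. Exchanging the roles of $S_+$ and $S_-$ reverses the relation. For tuples in $W$, we write $\bar x\pre\bar y$ if the relation holds between their sets of entries. This is a property of the substructure induced by $\bar x\bar y\bar s$, so it depends only on the $S$-type of $\bar x\bar y$.

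\begin{lemma}\label{lem:laws}
The relation $\pre$ has the following properties.
\begin{description}[nosep]
\item[Heredity.] If $P\pre Q$, $P'\subseteq P$, and $Q'\subseteq Q$, then $P'\pre Q'$. In particular, $\emptyset\pre\emptyset$.
\item[Locality.] If $P'\pre Q'$ for all $P'\subseteq P$ and $Q'\subseteq Q$ of size less than $k$, then $P\pre Q$.
\item[Associativity.] For pairwise disjoint $P,Q,R\subseteq W$,
\[\bigl(P\pre Q\cup R\ \text{ and }\ Q\pre R\bigr)\iff\bigl(P\cup Q\pre R\ \text{ and }\ P\pre Q\bigr).\]
\item[Composition.] If $\bar x\pre\bar y$, $\bar x'\pre\bar y'$, $\bar x\equiv_S\bar x'$, and $\bar y\equiv_S\bar y'$, then $\bar x\bar y\equiv_S\bar x'\bar y'$.
\end{description}
\end{lemma}
\begin{proof}
Heredity follows from the definition.

\emph{Locality.} The hypothesis implies that $P$ and $Q$ are disjoint. By symmetry it suffices to check (a). Let $\bar x$ be a short tuple in $S_+\cup P$, and let $P'$ be the set of its entries in $P$. Since $P'\pre\emptyset$, there is $\bar p$ in $S_+$ with $\bar x\equiv_{S_-}\bar p$. For any short tuple $\bar y$ in $S_-\cup Q$, the hypothesis gives $\bar q$ in $S_-$ with $\bar y\equiv_{S_+\cup P'}\bar q$. Hence
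\[\atp(\bar x\bar y)=\atp(\bar x\bar q)=\atp(\bar p\bar q)=\atp(\bar p\bar y).\]
Thus $\bar x\equiv_{S_-\cup Q}\bar p$.

\emph{Associativity.} By symmetry it suffices to prove the implication from left to right. Heredity gives $P\pre Q$, so it remains to show $P\cup Q\pre R$. Take a short tuple in $S_+\cup P\cup Q$. After reordering, it is $\bar x_1\bar x_2$ with $\bar x_1$ in $S_+\cup P$ and $\bar x_2$ in $Q$. There is $\bar p_1$ in $S_+$ with $\bar x_1\equiv_{S_-\cup Q\cup R}\bar p_1$, so $\bar x_1\bar x_2\equiv_{S_-\cup R}\bar p_1\bar x_2$. As $Q\pre R$, the latter tuple is $\equiv_{S_-\cup R}$-equivalent to a tuple in $S_+$. This proves (a).

For (b), let $\bar y$ be a short tuple in $S_-\cup R$. As $Q\pre R$, there is $\bar q$ in $S_-$ with $\bar y\equiv_{S_+}\bar q$. Given a short tuple $\bar x$ in $S_+\cup P\cup Q$, take $\bar p$ in $S_+$ with $\bar x\equiv_{S_-\cup R}\bar p$, using (a). Then
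\[\atp(\bar x\bar y)=\atp(\bar p\bar y)=\atp(\bar p\bar q)=\atp(\bar x\bar q),\]
so $\bar y\equiv_{S_+\cup P\cup Q}\bar q$.

\emph{Composition.} We only need to consider atomic formulas, with parameters from $S$, that use entries of both $\bar x$ and $\bar y$. Split the arguments of such a formula into a tuple $\bar u$ of those from $\bar x$ or $S_+$, and a tuple $\bar v$ of those from $\bar y$ or $S_-$. Both are short. Let $\bar u'$ and $\bar v'$ be the corresponding tuples for $\bar x'\bar y'$. Then $\bar u\equiv_S\bar u'$ and $\bar v\equiv_S\bar v'$. Since $\bar x\pre\bar y$, some $\bar q$ in $S_-$ is equivalent to $\bar v$ over $S_+$ together with the entries of $\bar x$. Since $\bar x'\pre\bar y'$, some $\bar p$ in $S_+$ is equivalent to $\bar u'$ over $S_-$ together with the entries of $\bar y'$. Therefore
\[\atp(\bar u\bar v)=\atp(\bar u\bar q)=\atp(\bar u'\bar q)=\atp(\bar p\bar q)=\atp(\bar p\bar v)=\atp(\bar p\bar v')=\atp(\bar u'\bar v').\qedhere\]
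\end{proof}

\subsection{A digraph of implications}

Locality describes $\pre$ by constraints on boundedly many elements. We now reduce these constraints to implications between two elements.

A \emph{splitting} of $U\subseteq W$ is a partition $(U_1,U_2)$ of $U$ into nonempty sets with $U_1\pre U_2$. A \emph{block} is a nonempty subset of $W$ that has at most $2k$ elements and no splitting. Define a digraph $H$ on $W$ by
\[u\to v\quad\iff\quad\text{there are blocks $P\ni u$ and $Q\ni v$ with $P\npre Q$}.\]
We allow $P$ and $Q$ to intersect, in which case $P\npre Q$. So the elements of a block are joined by arcs in both directions, and every vertex has a loop. Let $F_+$ be the union of all blocks $Q$ with $\emptyset\npre Q$, and let $F_-$ be the union of all blocks $P$ with $P\npre\emptyset$. The digraph $H$ and the sets $F_+,F_-$ are definable with parameters $\bar s$. A set is \emph{closed} if no arc leaves it.

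\begin{lemma}\label{lem:digraph}
\begin{enumerate}[(i),nosep]
\item If $Z'\pre W\setminus Z'$, then $Z'$ is closed, contains $F_+$, and is disjoint from $F_-$.
\item Let $P,Q\subseteq W$ be disjoint. If $P\cap F_-=\emptyset$, $Q\cap F_+=\emptyset$, and there is no arc from $P$ to $Q$, then $P\pre Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By heredity, a block that meets both $Z'$ and $W\setminus Z'$ would have a splitting. So each block lies on one side. For blocks $P\subseteq Z'$ and $Q\subseteq W\setminus Z'$, heredity gives $P\pre Q$, $P\pre\emptyset$, and $\emptyset\pre Q$. All three assertions follow.

(ii) The hypotheses pass to subsets of $P$ and $Q$. Take a counterexample with $U=P\cup Q$ as small as possible. Then $U\neq\emptyset$, and $|P|,|Q|<k$ by locality.

Suppose that $U$ is a block. As there is no arc from $P$ to $Q$, one of these sets is empty. But then $P\npre Q$ gives $U=P\subseteq F_-$ or $U=Q\subseteq F_+$, a contradiction. So $U$ has a splitting.

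We show that $(Q,P)$ is the only possible splitting. Let $(U_1,U_2)$ be any other one, and put $P_i=P\cap U_i$ and $Q_i=Q\cap U_i$. Then $P_1\cup Q_2\ne\emptyset$, so minimality gives
\[P_1\pre Q_1,\qquad P_2\pre Q_2,\qquad P_2\pre Q_1.\]
Also $Q_1\pre P_2\cup Q_2$ by heredity. Now apply associativity four times:
\begin{align*}
P_1\cup Q_1\pre U_2\ \text{ and }\ P_1\pre Q_1&\quad\Longrightarrow\quad P_1\pre P_2\cup Q,\\
Q_1\pre P_2\cup Q_2\ \text{ and }\ P_2\pre Q_2&\quad\Longrightarrow\quad P_2\cup Q_1\pre Q_2,\\
P_2\cup Q_1\pre Q_2\ \text{ and }\ P_2\pre Q_1&\quad\Longrightarrow\quad P_2\pre Q,\\
P_1\pre P_2\cup Q\ \text{ and }\ P_2\pre Q&\quad\Longrightarrow\quad P\pre Q.
\end{align*}
This is a contradiction. Hence $(Q,P)$ is the unique splitting of $U$; in particular, $P$ and $Q$ are nonempty.

By associativity, a splitting $(P',P'')$ of $P$ would give the further splitting $(Q\cup P',P'')$ of $U$. Likewise, a splitting $(Q',Q'')$ of $Q$ would give $(Q',Q''\cup P)$. So $P$ and $Q$ are blocks. Since $P\npre Q$, there is an arc from $P$ to $Q$, a contradiction.
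\end{proof}

In particular, $Z$ is closed, contains $F_+$, and is disjoint from $F_-$.

\subsection{Removing one-way arcs}

An arc $u\to v$ is \emph{two-way} if also $v\to u$, and \emph{one-way} otherwise. A pair $(A,B)$ of subsets of $W$, not necessarily disjoint, is \emph{semicomplete} if for all $a\in A$ and $b\in B$ we have $a\to b$ or $b\to a$.

\begin{lemma}\label{lem:cover}
There are semicomplete pairs $(A_i,B_i)$ of definable sets, whose number is bounded in terms of $\sigma$ and $r$, such that every one-way arc belongs to some $A_i\times B_i$.
\end{lemma}
\begin{proof}
Consider the $S$-types of tuples of length at most $2k$. For such a type $\alpha$, let $W_\alpha$ be the union of all blocks enumerated by a tuple of type $\alpha$. This set is definable. Say that $\alpha$ and $\beta$ \emph{commute} if there are tuples $\bar x'$ and $\bar y'$ in $W$, of types $\alpha$ and $\beta$, with both $\bar x'\pre\bar y'$ and $\bar y'\pre\bar x'$. If $\alpha$ and $\beta$ do not commute, then $(W_\alpha,W_\beta)$ is semicomplete by the definition of $H$. We take all these pairs.

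Let $u\to v$ be one-way. There are blocks containing $u$ and $v$, enumerated by tuples $\bar x$ and $\bar y$ of types $\alpha$ and $\beta$, with $\bar x\npre\bar y$. As there is no arc $v\to u$, we have $\bar y\pre\bar x$. Suppose that $\alpha$ and $\beta$ commute, as witnessed by $\bar x'$ and $\bar y'$. Composition gives $\bar y\bar x\equiv_S\bar y'\bar x'$. Since $\pre$ depends only on the $S$-type, $\bar x'\pre\bar y'$ then implies $\bar x\pre\bar y$, a contradiction. So $(W_\alpha,W_\beta)$ is one of our pairs, and it covers the arc.
\end{proof}

The next lemma plays the role of Claim~\ref{cl:conflict}.

\begin{lemma}\label{lem:king}
If $(A,B)$ is a semicomplete pair of definable sets, then $A\cap Z$ or $B\cap Z$ is definable.
\end{lemma}
\begin{proof}
Suppose first that some $b\in B\cap Z$ has no in-neighbor in $A\cap Z$. Since $Z$ is closed, there is no arc from $b$ to $A\setminus Z$. By semicompleteness, all of $A\setminus Z$ sends arcs to $b$. Thus $A\setminus Z=\{a\in A:a\to b\}$, and $A\cap Z$ is definable.

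Otherwise every element of $B\cap Z$ has an in-neighbor in $A\cap Z$. We may assume that $B\cap Z\ne\emptyset$. Let $N(a)$ be the set of out-neighbors of $a$ in $B$, and choose $c\in A\cap Z$ with $N(c)$ inclusionwise maximal. We show that $B\cap Z$ consists of the elements of $B$ reachable from $c$ by at most three arcs. All such elements are in $Z$, because $Z$ is closed. Conversely, let $b\in B\cap Z$, and take $a\in A\cap Z$ with $a\to b$. If $b\notin N(c)$, then by maximality there is $b'\in N(c)\setminus N(a)$. Semicompleteness gives $b'\to a$, so $c\to b'\to a\to b$.
\end{proof}

\begin{lemma}\label{lem:D}
There are definable sets $D_+$ and $D_-$ with $F_+\subseteq D_+\subseteq Z$ and $F_-\subseteq D_-\subseteq W\setminus Z$ such that every one-way arc has its head in $D_+$ or its tail in $D_-$.
\end{lemma}
\begin{proof}
Start with $D_+=F_+$ and $D_-=F_-$, and apply Lemma~\ref{lem:king} to each pair $(A,B)$ from Lemma~\ref{lem:cover}. If $A\cap Z$ is definable, add $A\setminus Z$ to $D_-$, and add all out-neighbors of $A\cap Z$ to $D_+$. Otherwise $B\cap Z$ is definable; add it to $D_+$, and add all in-neighbors of $B\setminus Z$ to $D_-$. In either case every arc from $A$ to $B$ now has its head in $D_+$ or its tail in $D_-$. The inclusions are maintained because $Z$ is closed.
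\end{proof}

Let $\Gamma$ be the undirected graph on $V$ in which distinct $u,v$ are adjacent if they are joined by a two-way arc, or both belong to $D_+$, or both belong to $D_-$. The elements of $S$ are isolated. The graph $\Gamma$ is definable. None of its edges joins $Z$ with $W\setminus Z$, so $X$ is a union of its components. Moreover, for disjoint $P,Q\subseteq W$,
\begin{equation}\label{eq:key}
\text{if $P\cap D_-=\emptyset$, $Q\cap D_+=\emptyset$, and $\Gamma$ has no edge between $P$ and $Q$, then $P\pre Q$.}
\end{equation}
Indeed, the last assumption excludes two-way arcs from $P$ to $Q$, and the first two exclude one-way arcs. So Lemma~\ref{lem:digraph}(ii) applies.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $\B$ be the structure on $V$ with the edge relation of $\Gamma$, the unary predicates $D_+$ and $D_-$, and a relation $R_\alpha$ for each $S$-type $\alpha$ of nonempty tuples of length at most $k$. The relation $R_\alpha$ consists of the tuples of type $\alpha$ whose entries induce a connected subgraph of $\Gamma$. All these relations are definable, and $\B$ has the same components as $\Gamma$. It remains to show that $\B$ is a presentation of $\A$.

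Let $\bar z$ and $\bar z'$ be tuples of length at most $k$ with the same atomic type in $\B$. We prove that $\bar z\equiv_S\bar z'$ in $\A$. The unary relations $R_\alpha$ identify each element of $S$. So the tuples have the same elements of $S$ in the same positions, and we may delete these positions. Assume therefore that both tuples are in $W$.

Split $\bar z$ into subtuples $\bar z_1,\dots,\bar z_j$ according to the components of the subgraph of $\Gamma$ induced by its entries. Since $D_+$ and $D_-$ are cliques, at most one subtuple meets $D_+$ and at most one meets $D_-$. No subtuple meets both, as no edge leaves $Z$. Order the subtuples so that the one meeting $D_+$, if any, is first, and the one meeting $D_-$, if any, is last. By~\eqref{eq:key},
\[\bar z_1\cdots\bar z_{i-1}\pre\bar z_i\qquad\text{for }i=2,\dots,j.\]
All of this depends only on the atomic type in $\B$, so the same holds for the corresponding subtuples $\bar z'_1,\dots,\bar z'_j$ of $\bar z'$. The relations $R_\alpha$ give $\bar z_i\equiv_S\bar z'_i$ for each $i$. By composition and induction on $i$, we obtain $\bar z_1\cdots\bar z_i\equiv_S\bar z'_1\cdots\bar z'_i$. The case $i=j$ finishes the proof.
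\end{proof}

\subsection{Proof of the equivalence}

Theorem~\ref{thm:structure} gives the splitting property for component logic, with $\conn_I$ as the formula $\varepsilon$. For cut logic we use the same presentation, and we need to define its components.

\begin{lemma}\label{lem:cutlogic}
Being in the same component of $\Gamma$ is expressed, with parameters, by a formula of cut logic from a finite list that can be computed from $\sigma$ and $r$.
\end{lemma}
\begin{proof}
Let $\rho\le r$ be the rank of $X$. Call $Z'\subseteq W$ \emph{tight} if $Z'\pre W\setminus Z'$. We first check that $Z'$ is tight if and only if $\rk(S_+\cup Z')\le\rho$. Let $M'$ be the matrix defining the rank of $S_+\cup Z'$; it contains $M[S_+,S_-]$ as a submatrix. If $Z'$ is tight, then $M'$ arises from this submatrix by duplicating rows and columns, so their diversities are equal. Taking $Z'=Z$ shows that $M[S_+,S_-]$ has diversity $\rho$. Conversely, if $M'$ has diversity at most $\rho$, then it has exactly as many distinct rows and columns as the submatrix. So each of its rows equals one indexed by a tuple in $S_+$, and each of its columns equals one indexed by a tuple in $S_-$. This means that $Z'$ is tight.

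For $u,v\in W$, write $u\simeq v$ if no tight set contains exactly one of them. With $\bar s_+$ and $\bar s_-$ listing $S_+$ and $S_-$, this is expressed by
\[\neg\cut_\rho(\bar s_+u;\bar s_-v)\wedge\neg\cut_\rho(\bar s_+v;\bar s_-u).\]
By Lemma~\ref{lem:digraph}(i), elements connected by a path of two-way arcs are $\simeq$-equivalent. On the other hand, by~\eqref{eq:key}, every union of components of $\Gamma[W]$ that contains $D_+$ and avoids $D_-$ is tight. Such unions separate any two components of $\Gamma[W]$, so $u\simeq v$ implies that $u$ and $v$ are connected in $\Gamma$.

Hence $u,v\in W$ are connected in $\Gamma$ if and only if $u\simeq v$, or each of them is $\simeq$-equivalent to an element of $D_+$, or each of them is $\simeq$-equivalent to an element of $D_-$. The sets $D_+$ and $D_-$ are definable, and the elements of $S$ are isolated, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
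The predicates of component logic and of cut logic are \mso-definable. By Theorem~\ref{thm:structure} and Lemma~\ref{lem:cutlogic}, both logics have the splitting property on all $\sigma$-structures, with computable lists. Theorem~\ref{thm:elimination} translates low rank \mso into each of them, and Lemma~\ref{lem:easy} gives the translations back.
\end{proof}

\section{Relation to flip-reachability logic}\label{sec:digraphs}

We use Gaifman locality~\cite{Lib04}: for each \fo formula there is $d$ such that the formula does not distinguish two tuples of a structure whose radius-$d$ neighborhoods are isomorphic.

\begin{proof}[Proof of Theorem~\ref{thm:digraphs}]
The flip that changes nothing defines reachability in flip-reachability logic. It also defines weak connectivity in flip-connectivity logic, and hence in low rank \mso.

\emph{Reachability is not definable in low rank \mso.} Consider the $n\times n$ grid with all arcs directed to the right or upwards. As observed for undirected grids in~\cite{BO24}, sets of low rank are small or have small complements. To see this, let $\rk(X)\le r$. Vertices of $X$ that index equal rows of the matrix have the same neighbors outside $X$, and all degrees are at most $4$. So at most $4r$ vertices of $X$ have a neighbor outside $X$. Hence at most $4r$ horizontal lines and at most $4r$ vertical lines meet both $X$ and its complement. If $n>4r$, there are other lines in both directions, and since they cross, all of them lie on the same side of the cut. Thus, for every $n$, the set $X$ or its complement has at most $16r^2$ vertices.

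It follows that on these grids every formula of low rank \mso is equivalent to an \fo formula. Take $s$ and $t$ on one horizontal line, far from each other and from the boundary. The pairs $(s,t)$ and $(t,s)$ have isomorphic neighborhoods, but reachability holds for exactly one of them.

\emph{Weak connectivity is not definable in flip-reachability logic.} Let $G$ be a disjoint union of two long cycles, oriented so that every vertex is a source or a sink. Consider a flip of $G$ with $p$ classes, and a shortest directed path $v_0,\dots,v_m$ between two vertices of the flip. Call a step $v_iv_{i+1}$ \emph{flipped} if its ordered pair of classes belongs to the pattern. The other steps are arcs of $G$, so no two of them are consecutive.

Suppose that four flipped steps, at positions $i_1<i_2<i_3<i_4$, have the same pair of classes. The vertex $v_{i_1}$ has at most two out-neighbors in $G$. So one of $v_{i_2+1},v_{i_3+1},v_{i_4+1}$ is its out-neighbor in the flip, which shortens the path. Hence there are at most $3p^2$ flipped steps, and $m\le 6p^2+1$.

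Therefore, on these digraphs every formula of flip-reachability logic is equivalent to an \fo formula. Take sources $s$ and $t$ far apart on one cycle, and a source $t'$ on the other. The pairs $(s,t)$ and $(s,t')$ have isomorphic neighborhoods, but only the first is weakly connected.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Theorem~\ref{thm:main} and Corollary~\ref{cor:logspace} settle the complexity of fixed sentences of low rank \mso over every finite relational signature. We close with three matters that our results do not settle.

\paragraph*{Depth in higher arity.}
For binary structures we found the optimal quantifier rank of the formulas that define the flip. In general, our interpretations have quantifier rank $O(k)$, independently of $r$.

\begin{question}
Does Theorem~\ref{thm:structure} hold with interpretations of quantifier rank $1$ in every arity?
\end{question}

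\paragraph*{Parameterized complexity.}
The constant in our space bound depends on the sentence, so the algorithm is not fixed-parameter. The remaining question of~\cite{BPPSS}, whether model checking is fixed-parameter tractable on graph classes that are monadically dependent with respect to low rank \mso, is not answered here. For the corresponding problem in \fo, see the recent work of Dreier, M\"ahlmann, and Toru\'nczyk~\cite{DMT26}. By Theorem~\ref{thm:main}, cut predicates are the only non-first-order ingredient that such an algorithm has to handle.

\paragraph*{Matroids.}
Boja\'nczyk et al.\ also suggest studying low rank \mso on matroids, with the connectivity function in the role of rank. The theorem of Oum and Soko\l{}owski~\cite{OS26} describes the relevant cuts. Our proof does not apply, because independence is a predicate on sets of unbounded size.

\begin{question}
On matroids represented over a fixed finite field, can every property definable in low rank \mso be decided in polynomial time?
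\end{question}

\end{document}
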